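\documentclass[10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\vol}{vol}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\title{Integer programs with bounded subdeterminants:\\ sharp dimension-free bounds on average}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix any integer matrix of full column rank whose maximal subdeterminants are at most $\Delta$ in absolute value. We show that the linear relaxation of a two-sided integer program with this matrix is exact for at least a $1/\Delta$ fraction of the right hand sides for which it is feasible. The same fraction holds for the closest vector problem with a random target. We also prove an averaged form of the Hilbert basis conjecture of Henk, Kuhlmann and Weismantel, with the conjectured constant. All bounds are sharp and independent of the dimension. The worst-case conjectures are not resolved here.
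\end{abstract}

\section{Integer optimization and its relaxations}

Let $A\in\Z^{m\times n}$ have rank $n$ and nonzero rows $a_1,\ldots,a_m$, and let $\Delta_A$ be the largest absolute value of an $n\times n$ subdeterminant of $A$. If $\Delta_A=1$, linear programming solves every integer program with constraint matrix $A$ and integral right hand side. Much of the work on bounded subdeterminants asks how this fact degrades as $\Delta_A$ grows, and whether the loss can be bounded without reference to $n$ and $m$. One can ask this about every instance, or about a typical one.

\subsection{Worst-case instances}

Shevchenko~\cite{She} conjectured that integer optimization takes polynomial time when the subdeterminants are bounded by a constant. This is known for $\Delta_A\le2$~\cite{VC,AWZ}, and for special matrices, such as those with two nonzero entries per row~\cite{FJWY} or without vanishing $n\times n$ subdeterminants~\cite{AEG}. In the last case Jiang and Basu~\cite{JB} list all vertices of the integer hull in polynomial time. See~\cite{F26} for a recent account.

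There are three companion conjectures of a geometric nature. Jiang and Basu~\cite{JB} conjectured that a polytope $\{x:Ax\le b\}$ with integral $b$ and no integer points has a facet width bounded in terms of $\Delta_A$. Paat, Weismantel and Weltge~\cite{PWW} conjectured a dimension-free bound on the distance between fractional and integer optima. For the third, call $g\in\Z^n\setminus\{0\}$ a \emph{Graver element} if it is not a sum of two nonzero integer vectors $g',g''$ with $(a_i\cdot g')(a_i\cdot g'')\ge0$ for all $i$. These are the Hilbert basis elements of the cones cut out by the rows, and they are the steps taken by augmentation algorithms. Henk, Kuhlmann and Weismantel~\cite{HKW} conjectured that
\begin{equation}\label{eq:hkw}
|a_i\cdot g|\le\Delta_A\qquad\text{for every Graver element $g$ and every $i$.}
\end{equation}
The general bounds in~\cite{CGST,CKPW} for these three questions grow linearly with $n$. Kuhlmann and Xu~\cite{KX} recently proved the sharp proximity and Graver bounds for standard form programs with two equations.

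\subsection{Typical instances}

Gomory~\cite{Gom} showed that an integer program reduces to a problem over a finite group when its right hand side lies deep inside the cone of an optimal basis. Oertel, Paat and Weismantel~\cite{OPW} developed this into estimates for the asymptotic distribution of proximity and sparsity. There the matrix is fixed and the right hand side tends to infinity, so degenerate and nearly degenerate instances have density zero. Celaya and Henk~\cite{CH} randomize the matrix instead. We keep the matrix arbitrary and take no limit. In particular, our results apply to $0/1$ programs.

\section{Our contribution}\label{sec:results}

We study two families of instances with a given matrix $A$.

\medskip\noindent{\bf Varying the right hand side.} Fix ranges $u\in\Z^m_{\ge0}$ and an objective $c\in\R^n$. For $b\in\Z^m$, consider
\begin{equation}\label{eq:ip}
\max\{c\cdot x: x\in P(b)\cap\Z^n\},\qquad P(b):=\{x\in\R^n: b-u\le Ax\le b\}.
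\end{equation}
Equations are allowed, by taking $u_i=0$. For $z\in\Z^n$ we have $P(b+Az)=P(b)+z$, so we regard $b$ and $b+Az$ as the same instance. Only finitely many instances have $P(b)\neq\emptyset$, and a \emph{random right hand side} is a uniformly chosen one among these.

\medskip\noindent{\bf Varying the objective.} Fix weights $w\in\R^m_{>0}$ and put $Q:=\sum_i w_ia_ia_i^T$. For $c\in\R^n$, consider
\begin{equation}\label{eq:cvp}
\min\Big\{\tfrac12\sum_{i=1}^m w_i(a_i\cdot x)^2-c\cdot x: x\in\Z^n\Big\}.
\end{equation}
This is the closest vector problem in the lattice $A\Z^n$, in a weighted Euclidean norm, with target $AQ^{-1}c$. For fixed $\Delta_A$ it is at least as hard as integer linear optimization (Proposition~\ref{prop:hard}). Let $\varphi$ be the piecewise linear interpolation of $s\mapsto s^2/2$ at the integers. The linear relaxation of~\eqref{eq:cvp} is
\begin{equation}\label{eq:relax}
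\min\{F(x)-c\cdot x:x\in\R^n\},\qquad F(x):=\sum_{i=1}^m w_i\varphi(a_i\cdot x).
\end{equation}
For $k\in\Z$ we have $\varphi(s+k)=\varphi(s)+ks+k^2/2$. Hence replacing $c$ by $c+Qz$, with $z\in\Z^n$, translates the optimal solutions of both problems by $z$. A \emph{random objective} is a uniform point of $Q[0,1)^n$.

\medskip
We can now state the main theorem.

\begin{theorem}\label{thm:main}
Let $A\in\Z^{m\times n}$ be any matrix of rank $n$.
\begin{enumerate}[(a)]
\item For all $u$ and $c$, and a random right hand side, the linear relaxation of~\eqref{eq:ip} has an integral optimal solution with probability at least $1/\Delta_A$.
\item For all $w$, and a random objective, the relaxation~\eqref{eq:relax} has an integral optimal solution with probability at least $1/\Delta_A$.
\end{enumerate}
\end{theorem}

Thus one linear program solves a $1/\Delta_A$ fraction of the instances of every matrix, whatever its size and structure. This falls short of Shevchenko's conjecture, since it says nothing about the remaining instances. On the other hand, it remains meaningful when $\Delta_A$ is polynomial in $n$, where the worst case is NP-hard.

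We obtain Theorem~\ref{thm:main} by determining the exact distribution of the fractional part of the relaxed optimum. It is described by the following groups.

\begin{definition}
A set $S\subseteq[m]:=\{1,\ldots,m\}$ is \emph{spanning} if the submatrix $A_S$ of rows indexed by $S$ has rank $n$. It is a \emph{basis} if also $|S|=n$. For spanning $S$, let
$$G_S:=\{v\in\R^n/\Z^n: a_i\cdot v\in\Z\text{ for all }i\in S\}.$$
We write $w^S:=\prod_{i\in S}w_i$, and similarly $u^S$. Empty products equal $1$.
\end{definition}

Call $c$ \emph{generic} if it lies in no proper subspace spanned by rows of $A$. Then $c\cdot x$ has a unique maximizer $x(b)$ on each nonempty $P(b)$.

\begin{theorem}\label{thm:rhs}
Let $c$ be generic. For a random right hand side, $x(b)$ modulo $\Z^n$ has the following distribution: choose a spanning set $S$ with probability proportional to $|G_S|\,u^{[m]\setminus S}$, and then a uniform element of $G_S$. In particular, the distribution does not depend on $c$.
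\end{theorem}

\begin{theorem}\label{thm:obj}
For a random objective, \eqref{eq:relax} almost surely has a unique optimal solution. Modulo $\Z^n$ it has the following distribution: choose a basis $B$ with probability $(\det A_B)^2w^B/\det Q$, and then a uniform element of $G_B$.
\end{theorem}

The third result concerns the integer optimum itself, and so it also covers the instances whose relaxation is not exact. Let $z(c)$ be the optimal solution of~\eqref{eq:cvp}, which is unique for almost all $c$. Given $\alpha\in\Z^n\setminus\{0\}$, draw a random objective $c$ and follow $z(c+s\alpha)$ as $s$ increases from $0$ to $1$. It changes finitely often, and we call the differences between consecutive values \emph{steps}. Define
$$\nu(\alpha):=\mathbb E[\text{number of steps}],\qquad \rho(\alpha):=\mathbb E\Big[\sum_{\text{steps }g}\alpha\cdot g\Big],$$
so that $\rho(\alpha)/\nu(\alpha)$ is the mean size of a step. As in~\cite{CKPW}, let $\Delta_A^\alpha$ be the largest absolute determinant formed by $\alpha$ and $n-1$ rows of $A$.

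\begin{theorem}\label{thm:steps}
Almost surely, every step $g$ is a Graver element with $\alpha\cdot g\ge1$. Moreover:
\begin{enumerate}[(a)]
\item $\rho(\alpha)/\nu(\alpha)\le\Delta^\alpha_A$ for every $\alpha\in\Z^n\setminus\{0\}$. In particular, $\rho(a_i)/\nu(a_i)\le\Delta_A$ for every row.
\item $\sum_i w_i\rho(a_i)=n$, while
$$\sum_{i=1}^m w_i\big(\rho(a_i)-\nu(a_i)\big)\le n\big(1-\Delta_A^{-1/n}\big)\le\ln\Delta_A.$$
\end{enumerate}
\end{theorem}

Part (a) says that~\eqref{eq:hkw} holds on average, with exactly the conjectured constant. To read part (b), move the objective from $c$ to $c+w_ia_i$, separately for each $i$. In expectation these $m$ motions produce at least $n-\ln\Delta_A$ steps in total, and at most $\ln\Delta_A$ of them have $a_i\cdot g\neq1$.

The main theorem is now a quick consequence.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For a basis $B$, the group $G_B=A_B^{-1}\Z^n/\Z^n$ has order $|\det A_B|\le\Delta_A$. Every spanning set $S$ contains a basis $B$, and then $G_S\subseteq G_B$. So a uniform element of $G_S$ is zero with probability at least $1/\Delta_A$. Theorem~\ref{thm:obj} gives (b), and Theorem~\ref{thm:rhs} gives (a) for generic $c$.

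For arbitrary $c$, take $c':=c+(\varepsilon,\varepsilon^2,\ldots,\varepsilon^n)$. For all sufficiently small $\varepsilon>0$, this vector is generic, and it lies outside each of the finitely many cones generated by subsets of $\{\pm a_i\}$ that do not contain $c$. All normal cones of the polytopes $P(b)$ are generated by such subsets. Hence, for every $b$, the maximizer of $c'$ also maximizes $c$. This is the usual lexicographic rule for breaking ties.
\end{proof}

The tools are classical, and several ingredients should be credited. In standard form, the number of instances of~\eqref{eq:ip} with $P(b)\ne\emptyset$ is the number of lattice points of a zonotope. The formula for it that appears in our proof is due to Stanley~\cite{Sta}; see also D'Adderio and Moci~\cite{DM}. Theorem~\ref{thm:rhs} refines this count according to the position of the optimum. Lemma~\ref{lem:count} is a deletion--contraction argument of the kind used to count orientations of graphs; see, e.g.,~\cite{KM}. For $\Delta_A=1$, Theorem~\ref{thm:obj} reflects the fact that unimodular zonotopes tile space~\cite{McM}, which underlies the closest vector algorithm of McCormick, Peis, Scheidweiler and Vallentin~\cite{MPSV}. Our observation is that for general $A$ this zonotope still occupies a $1/\Delta_A$ fraction of the Voronoi cell, and that comparing the shadows of the two bodies controls Graver elements.

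The three theorems are proved in Section~\ref{sec:proofs}. Section~\ref{sec:end} discusses sharpness and what is left open.

\section{Proofs of Theorems~\ref{thm:rhs}, \ref{thm:obj} and~\ref{thm:steps}}\label{sec:proofs}

For $v\in\R^n$, let $I(v):=\{i:a_i\cdot v\in\Z\}$. For $\alpha\ne0$, let $\pi_\alpha$ be the orthogonal projection onto $\alpha^\perp$. For a convex body $K\subseteq\R^n$, put $\sigma(\alpha,K):=\|\alpha\|_2\vol_{n-1}(\pi_\alpha K)$, where a point has $0$-dimensional volume $1$. We use the following standard facts; see~\cite[Chapters 5 and 7]{Sch}.

\begin{lemma}\label{lem:facts}
Let $Y=[0,y_1]+\cdots+[0,y_k]\subseteq\R^n$ with all $y_j\ne0$, and let $K$ be a convex body.
\begin{enumerate}[(a)]
\item $\vol(Y)=\sum_{|J|=n}|\det(y_j:j\in J)|$.
\item $\vol(K+[0,s\alpha])=\vol(K)+s\,\sigma(\alpha,K)$ for $s\ge0$.
\item $\sum_j\sigma(y_j,K)\ge n\vol(K)^{1-1/n}\vol(Y)^{1/n}$.
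\end{enumerate}
\end{lemma}

Part (c) is Minkowski's first inequality, because its left side is the derivative of $\vol(K+sY)$ at $s=0$.

\subsection{Proof of Theorem~\ref{thm:rhs}}

We fix the optimal point and count the right hand sides that make it optimal. This avoids any choice of an optimal basis, so degeneracy causes no difficulty.

For $y_i\in\{0,\ldots,u_i\}$, let $R_i(y_i)$ be the contribution of constraint $i$ to the normal cone of $P(b)$ at a point $x$ with $b_i-a_i\cdot x=y_i$. That is,
$$R_i(y_i):=\begin{cases}\R a_i&\text{if }y_i=0=u_i,\\ \R_{\ge0}\,a_i&\text{if }y_i=0<u_i,\\ -\R_{\ge0}\,a_i&\text{if }y_i=u_i>0,\\ \{0\}&\text{otherwise.}\end{cases}$$
We write $\mathbf 1[\cdot]$ for the indicator of a statement.

\begin{lemma}\label{lem:count}
Let $I\subseteq[m]$ and let $c$ be generic. The number of $y\in\prod_{i\in I}\{0,\ldots,u_i\}$ with $c\in\sum_{i\in I}R_i(y_i)$ is
$$\sum_{S\subseteq I\text{ spanning}}u^{I\setminus S}.$$
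\end{lemma}

\begin{proof}
We first show that for every convex cone $C$ and every $i$,
\begin{equation}\label{eq:one}
\sum_{y_i=0}^{u_i}\mathbf 1[c\in C+R_i(y_i)]=u_i\,\mathbf 1[c\in C]+\mathbf 1[c\in C+\R a_i].
\end{equation}
This is clear for $u_i=0$, so let $u_i\ge1$. If $c\in C$, both sides equal $u_i+1$. If $c\notin C+\R a_i$, both vanish. In the remaining case, $c$ lies in at least one of $C+\R_{\ge0}a_i$ and $C-\R_{\ge0}a_i$. It cannot lie in both, since it would then be on a segment between two points of $C$. So both sides equal $1$.

Apply~\eqref{eq:one} to the indices of $I$ one after another, each time with $C$ equal to the sum of the cones and lines belonging to the other indices. The number in question becomes
$$\sum_{S\subseteq I}u^{I\setminus S}\,\mathbf 1\Big[c\in\sum_{i\in S}\R a_i\Big].$$
As $c$ is generic, the indicator equals $1$ exactly when $S$ is spanning.
\end{proof}

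\begin{proof}[Proof of Theorem~\ref{thm:rhs}]
We have $x(b+Az)=x(b)+z$ for $z\in\Z^n$. So each instance with a nonempty polytope has exactly one representative $b$ with $x(b)\in[0,1)^n$. Fix $v\in[0,1)^n$, and let $N_v$ be the number of $b\in\Z^m$ with $x(b)=v$.

Put $y:=b-Av$ and $I:=I(v)$. Then $b$ is integral and $v\in P(b)$ if and only if $y_i\in[0,u_i]$ and $y_i\equiv-a_i\cdot v\pmod 1$ for all $i$. For $i\notin I$ there are exactly $u_i$ such values, and none of them makes constraint $i$ tight. For $i\in I$ the values are $0,\ldots,u_i$. By linear programming duality, $v$ is optimal if and only if $c\in\sum_{i\in I}R_i(y_i)$. Lemma~\ref{lem:count} therefore gives
$$N_v=u^{[m]\setminus I}\sum_{S\subseteq I\text{ spanning}}u^{I\setminus S}=\sum_{\substack{S\text{ spanning}\\ v\in G_S}}u^{[m]\setminus S}.$$
Summing over $v$, the total number of instances is $N=\sum_{S\text{ spanning}}|G_S|\,u^{[m]\setminus S}$. The experiment in the theorem outputs $v$ with probability
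$$\sum_{\substack{S\text{ spanning}\\ v\in G_S}}\frac{|G_S|\,u^{[m]\setminus S}}{N}\cdot\frac1{|G_S|}=\frac{N_v}{N}.\qedhere$$
\end{proof}

\subsection{Proof of Theorem~\ref{thm:obj}}

\begin{proof}[Proof of Theorem~\ref{thm:obj}]
The function $F$ is convex and $F(x)\ge\frac12x^TQx$. Its convex conjugate is thus finite everywhere, and so differentiable almost everywhere. Hence~\eqref{eq:relax} has a unique optimal solution for almost all $c$.

A point $v$ is optimal if and only if $c$ lies in the subdifferential $\partial F(v)=\sum_iw_i\,\partial\varphi(a_i\cdot v)\,a_i$. The set $\partial\varphi(s)$ is the interval $[s-\frac12,s+\frac12]$ if $s\in\Z$, and a single point otherwise. So $\partial F(v)$ is a translate of $\sum_{i\in I(v)}[0,w_ia_i]$. By Lemma~\ref{lem:facts}(a),
\begin{equation}\label{eq:volv}
\vol(\partial F(v))=\sum_{\substack{B\text{ basis}\\ v\in G_B}}|\det A_B|\,w^B.
\end{equation}
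The sets $\partial F(v+z)=\partial F(v)+Qz$, for $z\in\Z^n$, overlap only in null sets, by uniqueness. The probability that the optimum is congruent to $v$ modulo $\Z^n$ is therefore
$$\frac{\vol(\partial F(v))}{\det Q}=\sum_{\substack{B\text{ basis}\\ v\in G_B}}\frac{(\det A_B)^2w^B}{\det Q}\cdot\frac1{|G_B|}.$$
The Cauchy--Binet formula says that
\begin{equation}\label{eq:cb}
\det Q=\sum_{B\text{ basis}}(\det A_B)^2w^B.
\end{equation}
Thus these probabilities sum to $1$ over the finite set $\bigcup_BG_B$, and they give the stated distribution.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:steps}}

Let $V$ be the set of objectives for which $0$ is optimal in~\eqref{eq:cvp}, and $Z$ the set for which it is optimal in~\eqref{eq:relax}:
$$V:=\{c\in\R^n: c\cdot g\le\tfrac12g^TQg\text{ for all }g\in\Z^n\},\qquad Z:=\partial F(0)=\sum_{i=1}^m\big[-\tfrac12w_ia_i,\tfrac12w_ia_i\big].$$
The polytope $V$ is a linear image of a Voronoi cell. Its translates $Qz+V$, for $z\in\Z^n$, tile $\R^n$, and $z(c)=z$ in the interior of $Qz+V$. In particular $\vol(V)=\det Q$.

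\begin{lemma}\label{lem:inside}
$Z\subseteq V$ and $\vol(Z)\ge\vol(V)/\Delta_A$.
\end{lemma}

\begin{proof}
The objectives of~\eqref{eq:cvp} and~\eqref{eq:relax} agree on $\Z^n$, which gives the inclusion. For the volume, compare~\eqref{eq:volv} at $v=0$ with~\eqref{eq:cb}.
\end{proof}

\begin{lemma}\label{lem:graver}
If $g\in\Z^n\setminus\{0\}$ and $c\cdot g\le\frac12g^TQg$ defines a facet of $V$, then $g$ is a Graver element.
\end{lemma}

\begin{proof}
Suppose that $g=g'+g''$ with $g',g''$ nonzero and integral, and $(a_i\cdot g')(a_i\cdot g'')\ge0$ for all $i$. Then $g'^TQg''\ge0$. Every $c$ in the facet satisfies
$$\tfrac12g^TQg=c\cdot g'+c\cdot g''\le\tfrac12g'^TQg'+\tfrac12g''^TQg''=\tfrac12g^TQg-g'^TQg''.$$
So $g'^TQg''=0$, and the inequalities for $g'$ and $g''$ are tight on the whole facet. The latter makes $g'$ and $g''$ nonzero multiples of $g$, which contradicts $g'^TQg''=0$.
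\end{proof}

\begin{prop}\label{prop:rates}
For $\alpha\in\Z^n\setminus\{0\}$, we have $\rho(\alpha)=\alpha^TQ^{-1}\alpha$ and $\nu(\alpha)=\sigma(\alpha,V)/\det Q$.
\end{prop}

\begin{proof}
The steps sum to $z(c+\alpha)-z(c)$. The function $c\mapsto z(c)-Q^{-1}c$ is bounded and $Q\Z^n$-periodic, so its mean does not change when $c$ is translated by $\alpha$. Hence $\mathbb E[z(c+\alpha)-z(c)]=Q^{-1}\alpha$, which proves the first formula.

Each line parallel to $\alpha$ that meets the interior of $V$ has a last point in $V$ in the direction $\alpha$. Let $U$ be the set of these points, and let $D:=U-[0,\alpha]$. By Fubini's theorem, $\vol(D)=\sigma(\alpha,V)$. For almost all $c$, the steps correspond to the tiles $Qz+V$ that the segment $[c,c+\alpha]$ leaves, that is, to the $z\in\Z^n$ with $c-Qz\in D$. Therefore
$$\nu(\alpha)=\frac1{\det Q}\int_{Q[0,1)^n}\sum_{z\in\Z^n}\mathbf 1[c-Qz\in D]\,dc=\frac{\vol(D)}{\det Q}.\qedhere$$
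\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:steps}]
For almost all $c$, the segment $[c,c+\alpha]$ misses all faces of the tiles of dimension at most $n-2$, and lies in no hyperplane spanned by a facet. A step $g$ then crosses the facet $c\cdot g=\frac12g^TQg$ of $V$, or one of its translates, transversally and in the outward direction. So the integer $\alpha\cdot g$ is positive, and $g$ is a Graver element by Lemma~\ref{lem:graver}.

(a) For $J\subseteq[m]$ with $|J|=n-1$, let $d_J$ be the absolute determinant formed by $\alpha$ and $A_J$. Append the row $\alpha$ to $A$ with weight $s$. Comparing coefficients of $s$ in~\eqref{eq:cb} with those in $\det(Q+s\alpha\alpha^T)=(1+s\,\alpha^TQ^{-1}\alpha)\det Q$, and using Proposition~\ref{prop:rates}, we get
$$\rho(\alpha)\det Q=\sum_Jd_J^2\,w^J.$$
Likewise, Lemma~\ref{lem:facts}(a) and (b) applied to $Z+[0,s\alpha]$ give $\sigma(\alpha,Z)=\sum_Jd_Jw^J$. Since $Z\subseteq V$,
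$$\nu(\alpha)\det Q=\sigma(\alpha,V)\ge\sigma(\alpha,Z)=\sum_Jd_J\,w^J.$$
The claim follows from $d_J\le\Delta_A^\alpha$.

(b) By Proposition~\ref{prop:rates}, $\sum_iw_i\rho(a_i)=\operatorname{tr}(Q^{-1}\sum_iw_ia_ia_i^T)=n$. The same proposition, together with Lemma~\ref{lem:facts}(c) and Lemma~\ref{lem:inside}, gives
$$\sum_{i=1}^mw_i\nu(a_i)=\frac{\sum_i\sigma(w_ia_i,V)}{\vol(V)}\ge n\left(\frac{\vol(Z)}{\vol(V)}\right)^{1/n}\ge n\,\Delta_A^{-1/n}.$$
Subtracting, and using $1-e^{-t}\le t$ with $t=(\ln\Delta_A)/n$, completes the proof.
\end{proof}

\section{Concluding Remarks}\label{sec:end}

We first justify the claim that the family~\eqref{eq:cvp} contains the full difficulty of integer optimization with bounded subdeterminants. For fixed $\Delta_A$, the proximity argument of Cook, Gerards, Schrijver and Tardos~\cite{CGST} confines some optimal integer solution $z$, if one exists, to $\|A(z-x^*)\|_\infty\le n\Delta_A$, where $x^*$ is a fractional optimum. It is thus enough to treat~\eqref{eq:ip} with $u$ written in unary.

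\begin{prop}\label{prop:hard}
Problem~\eqref{eq:ip}, with rational $c$ and unary $u$, reduces in polynomial time to problem~\eqref{eq:cvp} for a matrix $A'$ with $\Delta_{A'}\le\Delta_A$.
\end{prop}

\begin{proof}
If $u_i\ge2$, introduce a new integer variable $s$ and replace constraint $i$ by $-1\le s\le0$ and $b_i-u_i+1\le a_i\cdot x-s\le b_i$. The feasible integer values of $x$ are unchanged. Expanding along the new column, after adding one new row to the other if both are present, shows that every nonzero maximal subdeterminant is, up to sign, one of $A$. By repeating this we may assume $u\in\{0,1\}^m$.

Let $p(x):=\sum_i(b_i-a_i\cdot x)(b_i-u_i-a_i\cdot x)$. On $\Z^n$, the function $p$ vanishes at feasible points and is at least $1$ elsewhere. Since $A$ has rank $n$, we can compute $C\ge1$ of polynomial encoding size such that $|c\cdot x|\le C(1+p(x))$ on $\Z^n$. Then $4Cp(x)-c\cdot x$ is at most $C$ at feasible integer points and at least $2C$ at all other integer points. Minimizing it over $\Z^n$ solves~\eqref{eq:ip}, and up to an additive constant this problem has the form~\eqref{eq:cvp}.
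\end{proof}

None of our bounds can be improved.

\begin{example}
For $A=\operatorname{diag}(\Delta,1,\ldots,1)$, both probabilities in Theorem~\ref{thm:main} equal $1/\Delta$, and every step in the direction $a_1$ has $a_1\cdot g=\Delta$. For $A=kI_n$, the first inequality of Theorem~\ref{thm:steps}(b) is an equality.

The fraction $1/\Delta$ in Theorem~\ref{thm:main}(a) is best possible even if the subdeterminants are coprime and one only asks for a feasible integer point. Take $n=1$, $A=(\Delta,1)^T$ and $u=(0,r)$. Each nonempty $P(b)$ is a single point. By Theorem~\ref{thm:rhs}, it is integral with probability $(r+1)/(\Delta r+1)$, which tends to $1/\Delta$ as $r$ grows.
\end{example}

The proofs also show why they do not reach the worst case. Identity~\eqref{eq:one} gives equal weight to the two sides of each constraint, whereas a single instance prescribes one side for each tight constraint. Similarly, a facet of $V$ may carry an exponentially small part of a shadow, so Theorem~\ref{thm:steps} cannot exclude one long Graver element. The following statement lies between Theorem~\ref{thm:main}(a) and polynomial time solvability for fixed $\Delta_A$, and it seems a natural next step.

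\begin{conjecture}
For all fixed $\Delta$ and $\varepsilon>0$, there is a polynomial time algorithm with the following property. For every $A$ with $\Delta_A\le\Delta$, every $u$ and every rational $c$, it solves~\eqref{eq:ip} for a random right hand side with probability at least $1-\varepsilon$.
\end{conjecture}

\end{document}
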